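\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\renewcommand{\d}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\allowdisplaybreaks

\begin{document}

\title{\textsc{\Large\textbf{Global strong solutions for Prandtl's one-equation\\ model of turbulence in three space dimensions}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We consider Prandtl's one-equation model of turbulence on the three-dimensional torus, with arbitrary positive parameters and no molecular viscosity. For every initial datum of finite energy we construct a global solution which is strong at positive times: the velocity $u$ and the square root of the turbulent energy $k$ belong to $H^1$, and the equations hold almost everywhere, with no defect measure. The initial turbulent energy may vanish on any set. Without forcing, the $H^1$ norm of $(u,\sqrt k)$ is at most $C/t$, where $C$ does not depend on the datum.

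The proof rests on a convex Lyapunov functional, equivalent to the squared $H^1$ norm, which controls vortex stretching by the production of $k$. We also prove local well-posedness for smooth degenerate data, and show that our solutions continue the smooth ones beyond their blow-up time.
}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 35K65, 35D35, 35B45, 76F60 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize one-equation model; eddy viscosity; degenerate parabolic system; large data; strong solutions; Lyapunov functional.}

\section{Introduction}

In \cite{FG}, Fanelli and Granero-Belinch\'on investigated the one-dimensional version of the system
\begin{equation}\label{eq:toy}
\d_tv-\div(k^\alpha\nabla v)=0\,,\qquad \d_tk-\kappa_0\div(k^\beta\nabla k)=k^\alpha|\nabla v|^2\,,
\end{equation}
proposed by Mielke \cite{Mie}. For suitable exponents $\alpha,\beta\geq1$, they proved that smooth solutions exist for a short time even if $k$ vanishes somewhere, and that they can blow up at a zero of $k$.

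System \eqref{eq:toy} is a simplified version of the equations used in turbulence modelling. The case $\alpha=\beta=1/2$, which is not covered in \cite{FG}, comes from the one-equation model of Prandtl \cite{Pra}:
\begin{equation}\label{eq:P}
\left\{\begin{array}{l}
\d_tu+u\cdot\nabla u+\nabla\pi-\nu\div\big(\sqrt k\,\D u\big)=f\\[1ex]
\d_tk+u\cdot\nabla k-\beta_1\div\big(\sqrt k\,\nabla k\big)=\beta_2\sqrt k\,|\D u|^2-k\sqrt k\\[1ex]
\div u=0\,.
\end{array}\right.
\end{equation}
Here $u$ is the mean velocity, $\D u$ the symmetric part of its gradient, $\pi$ the pressure, $f$ an external force and $k\geq0$ the turbulent kinetic energy. The parameters $\nu,\beta_1,\beta_2$ are positive. We refer to \cite{CL} for the physical background.

The purpose of the eddy viscosity $\nu\sqrt k$ is to keep small scales out of the mean flow. Whether it does so in three dimensions is far from evident. The system contains the vortex stretching term of the Navier--Stokes equations, the production term $\sqrt k\,|\D u|^2$ is bounded by the energy only in $L^1$, and where $k=0$ one is left with the Euler equations.

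\medbreak
For arbitrary data, the existing theory concerns weak solutions. For non-degenerate coefficients, Bul\'i\v cek, Lewandowski and M\'alek \cite{BLM} constructed suitable weak solutions, in which the equation for $k$ is only known as an inequality, and formulated a conjecture on their regularity. Weak solutions of the two-equation model of Kolmogorov were obtained in \cite{BM} when $\log k_0$ is integrable, and in \cite{MN} when $k_0$ is bounded away from zero. Degenerate weak solutions were constructed for scalar reductions of the type \eqref{eq:toy} by Naumann \cite{Nau} and Mielke \cite{Mie}.

More regular solutions are known under additional restrictions. In the absence of convection, second order estimates were proved by Lederer and Lewandowski \cite{LL} for steady flows with a concave eddy viscosity, and by Bul\'i\v cek, Kaplick\'y and M\'alek \cite{BKM} for a class of Stokes--Fourier systems. Global regular solutions of related three-dimensional systems exist under a smallness condition \cite{KK}, or when the initial viscosity is large compared with the data \cite{MS}. For Kolmogorov's model with vanishing $k$, the results of \cite{FG1,CFS} are local in time.

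\medbreak
In this paper we treat the full system \eqref{eq:P} on a three-dimensional torus $\T^3$, for all positive values of the parameters. We prove the following.
\begin{enumerate}
\item[(i)] Every datum $u_0\in L^2$, $k_0\in L^1$, $k_0\geq0$, gives rise to a global solution which satisfies \eqref{eq:P} almost everywhere, together with the energy equality. For $f=0$ and $u_0$ of zero mean, it obeys
\[
\|u(t)\|_{H^1}+\big\|\sqrt{k(t)}\big\|_{H^1}\leq\frac Ct\qquad\text{for all }t>0\,,
\]
with a constant independent of the datum.
\item[(ii)] If $u_0$ and $\sqrt{k_0}$ are smooth, this solution is smooth and unique for a short time. If $k_0$ is bounded away from zero, it is smooth outside a closed set of times of dimension at most $1/2$.
\end{enumerate}
Thus the enstrophy of the mean flow never blows up, and singularities of the kind found in \cite{FG} do not end the evolution. To our knowledge, (i) is the first global existence result for strong solutions of \eqref{eq:P} with arbitrary three-dimensional data. We are not aware of an earlier construction even of weak solutions for general $k_0\geq0$.

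We do not prove uniqueness after a singular time, nor that solutions with positive $k_0$ are smooth for all times. In particular, the conjecture of \cite{BLM} is not settled here.

\medbreak
As in \cite{FG,FG1,CFS}, we use a multiple $\eta$ of $\sqrt k$ as an unknown. The proof then has three ingredients. First, in the evolution of $\|\nabla u\|_{L^2}^2+\|\nabla\eta\|_{L^2}^2$, the term containing the gradient of the viscosity cancels exactly with the production term. Second, and this is the main point, we subtract from this quantity a small multiple of
\[
\int\eta^{1/4}\big(\eta^2+|\nabla\eta|^2+|\curl u|^2\big)^{7/8}\,dx\,.
\]
The strain that stretches vortices also produces $k$, and so makes this integral grow. The growth is fastest where the viscosity is smallest, and it is enough to absorb the stretching. Since only the vorticity appears, no estimate of the pressure is needed. Third, the resulting functional is convex, so the estimates survive an implicit discretisation in time.

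\medbreak
Section \ref{s:global} contains the statement of the main result, Theorem \ref{t:main}, and the \textsl{a priori} estimates. The solutions are constructed in Section \ref{s:constr}. Section \ref{s:smooth} is devoted to item (ii), see Theorem \ref{t:smooth}.

\section{Global strong solutions}\label{s:global}

Set $\eta=\sqrt{\nu k/\beta_2}$ and divide both $t$ and $x$ by $\sqrt{\nu\beta_2}$. This changes the period of the torus, which is arbitrary, and multiplies $f$ by a constant. With
\[
S:=\D u\,,\qquad\kappa:=\beta_1/\nu\,,\qquad\gamma:=\beta_2/2\,,
\]
we are led to the system
\begin{equation}\label{eq:S}
\left\{\begin{array}{l}
\d_tu+u\cdot\nabla u+\nabla\pi=\div(\eta S)+f\,,\qquad\div u=0\\[1ex]
\d_t\eta+u\cdot\nabla\eta=\kappa\div(\eta\nabla\eta)+\kappa|\nabla\eta|^2+\frac12|S|^2-\gamma\eta^2\,.
\end{array}\right.
\end{equation}
Multiplying the last equation by $2\eta$ gives back the equation for $k$. We write $U=(u,\eta)$. We take $u$ and $f$ of zero mean in $x$, which can be arranged by passing to a moving frame. The norm of $L^p(\T^3)$ is denoted by $\|\cdot\|_p$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\kappa$, $\gamma$ and the period.

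\begin{thm}\label{t:main}
Let $\kappa,\gamma>0$, let $f\in L^\infty(\R_+;H^1)$ have zero mean, and put $F:=\|f\|_{L^\infty(\R_+;H^1)}$. Let $U_0=(u_0,\eta_0)\in L^2(\T^3)$, where $u_0$ is divergence-free with zero mean and $\eta_0\geq0$.

Then there exists $U=(u,\eta)$, with $\eta\geq0$, having the following properties.
\begin{enumerate}
\item[(a)] $U\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$, $U(0)=U_0$, and
\begin{equation}\label{est:univ}
\|U(t)\|_{H^1}\leq C\Big(\frac1t+\sqrt F\Big)\qquad\text{for all }t>0\,.
\end{equation}
If $U_0\in H^1$, one also has $\|U(t)\|_{H^1}\leq C\big(\|U_0\|_{H^1}+\sqrt F\big)$.
\item[(b)] On every compact interval $I\subset(0,\infty)$,
\[
\eta S,\ \eta\nabla\eta\in L^2(I;W^{1,3/2})\,,\qquad\d_tu,\ \nabla\pi\in L^2(I;L^{3/2})\,,\qquad\d_t\eta\in L^2(I;L^1)\,.
\]
Systems \eqref{eq:S} and \eqref{eq:P} hold in the sense of distributions and almost everywhere.
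\item[(c)] For all $t\geq0$,
\begin{align*}
\frac12\|u(t)\|_2^2+\int_0^t\!\!\int\eta|S|^2&=\frac12\|u_0\|_2^2+\int_0^t\!\!\int f\cdot u\,,\\
\|\eta(t)\|_2^2+2\gamma\int_0^t\!\!\int\eta^3&=\|\eta_0\|_2^2+\int_0^t\!\!\int\eta|S|^2\,.
\end{align*}
\item[(d)] If $\eta_0\geq m>0$, then $\eta(t)\geq(m^{-1}+\gamma t)^{-1}$ and $U\in L^2_{\rm loc}((0,\infty);H^2)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The rate in \eqref{est:univ} is optimal, as shown by the solutions $u=0$, $\eta=(m^{-1}+\gamma t)^{-1}$. Smoothness cannot be expected in this class of data, see Remark \ref{r:blow}.
\end{rmk}

\begin{rmk}
Where $k$ vanishes, \eqref{eq:S} is more restrictive than \eqref{eq:P}. For instance, any solution of the Euler equations solves \eqref{eq:P} with $k\equiv0$; see \cite{Mie} for this lack of uniqueness in \eqref{eq:toy}. In \eqref{eq:S}, by contrast, $\eta\equiv0$ forces $S\equiv0$. So, if $k_0=0$ and $u_0\neq0$, our solution generates turbulent energy at once.
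\end{rmk}

The rest of this section establishes the \textsl{a priori} estimates. We formulate them at a fixed time, in order to use them for the discretised problem. A \emph{state} is a smooth pair $U=(u,\eta)$ on $\T^3$ with $\div u=0$, $\int u=0$ and $\eta>0$. States form a convex set. Given a state and a smooth $f$ of zero mean, we define $\mc B(U,f)=(\dot u,\dot\eta)$ by
\begin{equation}\label{eq:B}
\begin{aligned}
\dot u&:=\PP\big(\div(\eta S)-u\cdot\nabla u+f\big)\,,\\
\dot\eta&:=\kappa\big(\eta\Delta\eta+2|\nabla\eta|^2\big)+\tfrac12|S|^2-\gamma\eta^2-u\cdot\nabla\eta\,,
\end{aligned}
\end{equation}
where $\PP$ is the Leray projector. For a functional $\mc F$, the symbol $\dot{\mc F}$ denotes its derivative at $U$ in the direction $\mc B(U,f)$.

We also set $\Omega:=\curl u$ and
\begin{gather*}
X:=(\eta,\nabla\eta,\Omega)\,,\qquad R:=|X|\,,\qquad\Sigma:=(S,\nabla\eta)\,,\qquad N:=|\Sigma|\,,\\
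Z:=\big(|\nabla\Sigma|^2+N^2+\eta^2\big)^{1/2}.
\end{gather*}
Since $\d_j\d_lu_i=\d_jS_{il}+\d_lS_{ij}-\d_iS_{jl}$, we have the pointwise inequalities
\begin{equation}\label{est:point}
\eta\leq R\,,\qquad\eta\leq Z\,,\qquad N\leq Z\,,\qquad|\nabla^2u|+|\nabla X|+|\nabla R|\leq CZ\,.
\end{equation}
Three integrals will appear repeatedly:
\[
\mc D:=\int\eta Z^2\,,\qquad\mc G:=\int\eta^{-3/4}R^{7/4}N^2\,,\qquad\mc M:=\int\eta^{3/4}R^{9/4}\,.
\]

\subsection{Estimates for the low order norms}

Integration by parts in \eqref{eq:B} gives
\begin{align}
\int\big(u\cdot\dot u+\eta\dot\eta\big)&=-\frac12\int\eta|S|^2-\gamma\int\eta^3+\int f\cdot u\,,\label{eq:L2}\\
\int\dot\eta&=\kappa\|\nabla\eta\|_2^2+\frac12\|S\|_2^2-\gamma\|\eta\|_2^2\,.\label{eq:L1}
\end{align}
The second identity is the entropy balance used in \cite{Mie} for system \eqref{eq:toy}. Neither of the two dissipates the whole $L^2$ norm, but a combination does.

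\begin{lemma}\label{l:K}
For $\veps_0>0$ small enough, the functional $\mc K(U):=\|U\|_2-\veps_0\int\eta$ is convex, satisfies $\frac12\|U\|_2\leq\mc K\leq\|U\|_2$, and
\[
\dot{\mc K}+c\|U\|_{H^1}^2\leq\|f\|_2\,.
\]
\end{lemma}

\begin{proof}
Only the last inequality needs a proof. We have $2\|S\|_2^2=\|\nabla u\|_2^2$. By the Poincar\'e inequality for $u$, there is $c_0>0$ such that $\int\dot\eta\geq2c_0\|U\|_{H^1}^2-(1+\gamma)\|\eta\|_2^2$. Distinguishing whether or not $(1+\gamma)\|\eta\|_2^2\leq c_0\|U\|_2^2$, and using $\|\eta\|_2^3\leq C\int\eta^3$, we see that
\[
(1+\gamma)\|\eta\|_2^2\leq c_0\|U\|_2^2+\frac{C}{\|U\|_2}\int\eta^3\,.
\]
Therefore, by \eqref{eq:L2},
\[
\dot{\mc K}\leq\|f\|_2-\veps_0c_0\|U\|_{H^1}^2-\frac{\gamma-C\veps_0}{\|U\|_2}\int\eta^3\,,
\]
and it suffices to take $C\veps_0\leq\gamma$.
\end{proof}

\subsection{Estimates for the first order derivatives}

\subsubsection{The $H^1$ norm}

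Let $\mc E(U):=\frac12\|U\|_2^2+\frac12\|\nabla U\|_2^2$. Since $\|\nabla u\|_2=\|\Omega\|_2$, we can also write
\begin{equation}\label{eq:E}
\mc E=\frac12\|u\|_2^2+\frac12\int R^2\,.
\end{equation}

\begin{lemma}\label{l:E}
One has $\ \dot{\mc E}+c\,\mc D\leq\sqrt{\mc G\mc M}+\|f\|_{H^1}\|U\|_{H^1}$.
\end{lemma}

\begin{proof}
From \eqref{eq:B} we compute
\begin{align*}
\int\nabla u:\nabla\dot u&=-\int\eta|\nabla S|^2-\frac12\int\nabla\eta\cdot\nabla|S|^2+\int\Omega\cdot S\Omega+\int\nabla f:\nabla u\,,\\
\int\nabla\eta\cdot\nabla\dot\eta&=-\kappa\int\eta(\Delta\eta)^2-2\kappa J+\frac12\int\nabla\eta\cdot\nabla|S|^2-2\gamma\int\eta|\nabla\eta|^2-\int\nabla\eta\cdot S\nabla\eta\,,
\end{align*}
where $J:=\int|\nabla\eta|^2\Delta\eta$. The two terms containing $\nabla|S|^2$ cancel in the sum.

We treat $J$ as is customary for first order entropies of the porous medium equation, see e.g.\ \cite{JM}. Using $\int\d_i\eta\,\d_j\eta\,\d_{ij}\eta=-J/2$, we get
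\[
\int\eta(\Delta\eta)^2=-J-\int\eta\nabla\eta\cdot\nabla\Delta\eta=-\frac32J+\int\eta|\nabla^2\eta|^2\,.
\]
In dimension three $(\Delta\eta)^2\leq3|\nabla^2\eta|^2$, so
\[
\int\eta(\Delta\eta)^2+2J=\frac13\int\eta\big(4|\nabla^2\eta|^2-(\Delta\eta)^2\big)\geq\frac13\int\eta|\nabla^2\eta|^2\,.
\]
After adding \eqref{eq:L2}, every term of $\mc D$ appears with a negative coefficient. Finally, the two convective terms together are bounded by
\begin{equation}\label{est:stretch}
\int NR^2=\int\big(\eta^{-3/8}R^{7/8}N\big)\big(\eta^{3/8}R^{9/8}\big)\leq\sqrt{\mc G\mc M}\,.
\end{equation}
This proves the lemma.
\end{proof}

\subsubsection{The corrector}

The quantity $\mc G$ carries a negative power of $\eta$, so it is not controlled by the viscous dissipation. It is produced instead by the functional
\[
\mc W(U):=\int\eta^{1/4}R^{7/4}\,.
\]

\begin{lemma}\label{l:W}
One has $\ \dot{\mc W}\geq c\,\mc G-C\big(\mc D+\mc M+\|f\|_{H^1}\|U\|_{H^1}\big)$.
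\end{lemma}

\begin{proof}
Write $DX:=\dot X+u\cdot\nabla X$ for the material derivative. As $\div u=0$,
\[
\dot{\mc W}=\frac14\int\eta^{-3/4}R^{7/4}D\eta+\int Y\cdot DX=:I_1+I_2\,,\qquad Y:=\frac74\Big(\frac\eta R\Big)^{1/4}X\,.
\]
Several errors will be bounded by $\mc R:=\int\eta^{1/4}R^{3/4}NZ$. Since $\eta\leq R$,
\begin{equation}\label{est:R}
\mc R\leq\mc D^{1/2}\Big(\int\eta^{-1/2}R^{3/2}N^2\Big)^{1/2}\leq\sqrt{\mc D\mc G}\,.
\end{equation}

In $I_1$ we insert $D\eta=\kappa\div(\eta\nabla\eta)+\kappa|\nabla\eta|^2+\frac12|S|^2-\gamma\eta^2$. For the first term,
\[
\int\eta^{-3/4}R^{7/4}\div(\eta\nabla\eta)=\frac34\int\eta^{-3/4}R^{7/4}|\nabla\eta|^2-\frac74\int\eta^{1/4}R^{3/4}\nabla R\cdot\nabla\eta\geq-C\mc R\,.
\]
For the last one, $\eta^{5/4}R^{7/4}\leq\eta^{3/4}R^{9/4}$. Hence
\[
I_1\geq c\,\mc G-C(\mc R+\mc M)\,.
\]

We turn to $I_2$. By \eqref{est:point},
\[
|Y|\leq C\eta^{1/4}R^{3/4}\leq CR\,,\qquad|\nabla Y|\leq C\big(Z+\eta^{-3/4}R^{3/4}N\big)\,.
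\]
The first component of $Y$ is at most $\frac74\eta$, and $|D\eta|\leq CZ^2$. So this component contributes at most $C\mc D$ in absolute value. Since $\div(\eta S)=\frac12\eta\Delta u+S\nabla\eta$, the other components of $DX$ are
\begin{align*}
D\nabla\eta&=\kappa\nabla(\eta\Delta\eta)+\nabla\big(2\kappa|\nabla\eta|^2+\tfrac12|S|^2-\gamma\eta^2\big)-\textstyle\sum_i\d_i\eta\,\nabla u_i\,,\\
D\Omega&=\tfrac12\curl(\eta\Delta u)+\curl(S\nabla\eta)+S\Omega+\curl f\,.
\end{align*}
We estimate the corresponding terms of the two lines together.
\begin{itemize}
\item In the first terms we move the outer derivative onto $Y$. Their contribution is bounded by $C\int|\nabla Y|\,\eta Z\leq C(\mc D+\mc R)$.
\item The second terms are pointwise bounded by $CNZ$. Their contribution is bounded by $C\mc R$.
\item The third terms contribute $\frac74\int(\eta/R)^{1/4}(\Omega\cdot S\Omega-\nabla\eta\cdot S\nabla\eta)$, which is bounded by $C\sqrt{\mc G\mc M}$ in view of \eqref{est:stretch}.
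\item The contribution of the force is bounded by $C\|R\|_2\|f\|_{H^1}$.
\end{itemize}
We conclude by \eqref{est:R} and Young's inequality.
\end{proof}

\subsubsection{A weighted interpolation inequality}

It remains to show that $\mc M$ is of lower order. This is the step for which the exponent $1/4$ in $\mc W$ was chosen.

\begin{lemma}\label{l:M}
Every state satisfies $\ \mc M\leq C\|U\|_3^{6/5}(\mc D+\mc G)^{3/5}$.
\end{lemma}

\begin{proof}
Put $w:=\eta^{3/4}R^{1/4}$. Then
\[
\mc M=\int w\big(\eta^2+|\nabla\eta|^2+|\Omega|^2\big)=\int w\eta^2-\int\eta\div(w\nabla\eta)+\int u\cdot\curl(w\Omega)\,.
\]
By \eqref{est:point}, $R|\nabla w|\leq C(wZ+\eta^{-1/4}R^{5/4}N)$. It follows that
\[
\mc M\leq C\int|U|\big(\eta^{3/4}R^{1/4}Z+\eta^{-1/4}R^{5/4}N\big)
\leq C\int|U|\big(\eta^{1/2}Z+\eta^{-3/8}R^{7/8}N\big)\,\eta^{1/8}R^{3/8}\,,
\]
where we used $\eta\leq R$ once more. The sixth power of $\eta^{1/8}R^{3/8}$ is the integrand of $\mc M$. H\"older's inequality with exponents $3,2,6$ thus gives $\mc M\leq C\|U\|_3(\mc D+\mc G)^{1/2}\mc M^{1/6}$, as required.
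\end{proof}

\subsection{The Lyapunov functional}

\begin{prop}\label{p:L}
There are constants $\veps,A>0$ such that the functional
\[
\mc L:=\mc E-\veps\,\mc W+A\,\mc K^2
\]
is convex on the set of states, satisfies $c\|U\|_{H^1}^2\leq\mc L\leq C\|U\|_{H^1}^2$, and
\[
\dot{\mc L}+c\,(\mc D+\mc G)\leq C\|f\|_{H^1}\sqrt{\mc L}\,.
\]
\end{prop}

\begin{proof}
Since $0\leq\mc W\leq\int R^2$, the equivalence with $\|U\|_{H^1}^2$ follows from \eqref{eq:E} if $\veps\leq1/4$.

For convexity, regard $\Psi(X)=\eta^{1/4}|X|^{7/4}$ as a function on the half-space of $\R^7$ where the first coordinate $\eta$ is positive. Its second derivative in a direction $\xi=(\xi_0,\dots,\xi_6)$ is at most
\[
-\frac3{16}\eta^{-7/4}R^{7/4}\xi_0^2+C\eta^{-3/4}R^{3/4}|\xi_0||\xi|+C\Big(\frac\eta R\Big)^{1/4}|\xi|^2
\leq C\Big(\frac\eta R\Big)^{1/4}|\xi|^2\leq C|\xi|^2\,,
\]
by Young's inequality. So $\frac12|X|^2-\veps\Psi(X)$ is convex for small $\veps$. As $X$ is linear in $U$, \eqref{eq:E} shows that $\mc E-\veps\mc W$ is convex. So is $\mc K^2$, the square of a non-negative convex functional.

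Decreasing $\veps$ if necessary, Lemmas \ref{l:E} and \ref{l:W} and Young's inequality yield
\[
\dot{\mc E}-\veps\dot{\mc W}+2c\,(\mc D+\mc G)\leq C\mc M+C\|f\|_{H^1}\|U\|_{H^1}\,.
\]
By Lemma \ref{l:M}, the term $C\mc M$ is at most $c(\mc D+\mc G)+C\|U\|_3^3$. Moreover,
\[
\|U\|_3^3\leq\|U\|_2\|U\|_4^2\leq C\|U\|_2\|U\|_{H^1}^2\,,
\]
while Lemma \ref{l:K} gives $2\mc K\dot{\mc K}+c\|U\|_2\|U\|_{H^1}^2\leq2\|U\|_2\|f\|_2$. It remains to choose $A$ large.
\end{proof}

\section{Construction of the solutions}\label{s:constr}

We now prove Theorem \ref{t:main} by the implicit Euler scheme. Its advantage over a Galerkin scheme is that it keeps the pointwise structure used in Lemma \ref{l:W}. If $U$ and $V$ are states with
\begin{equation}\label{eq:step}
U=V+\tau\,\mc B(U,f)\,,
\end{equation}
then every differentiable convex functional $\mc F$ satisfies
\begin{equation}\label{est:convex}
\mc F(U)\leq\mc F(V)+\tau\dot{\mc F}(U)\,.
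\end{equation}

\subsection{Solving one step}

\begin{lemma}\label{l:step}
Let $V=(v,\zeta)$ be a state, let $f$ be smooth with zero mean, and let $\tau>0$. Then there is a state $U$ solving \eqref{eq:step}. It satisfies $(\min\eta)^{-1}\leq(\min\zeta)^{-1}+\gamma\tau$.
\end{lemma}

\begin{proof}
We use the Leray--Schauder theorem \cite[Theorem 11.6]{GT} in the following form. Let $\mc X$ be a Banach space and $\mc T:[0,1]\times\mc X\to\mc X$ a continuous compact map. If $\mc T(0,\cdot)$ is constant and the fixed points of the maps $\mc T(\theta,\cdot)$ form a bounded set, then $\mc T(1,\cdot)$ has a fixed point.

We first observe that, if $\div u=0$, then $\div\div(a\D u)=\div\big(\sum_i\d_ia\nabla u_i\big)$ for any $a\in C^1$. Consequently
\begin{equation}\label{eq:press}
\PP\div(a\D u)=\tfrac12a\Delta u+\D u\,\nabla a-({\rm Id}-\PP)\textstyle\sum_i\d_ia\,\nabla u_i\,.
\end{equation}
The last two terms are of first order in $u$. The elliptic estimates needed below therefore reduce to those for the Laplacian.

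Put $V_\theta=(\theta v,\zeta_\theta)$, with $\zeta_\theta=\theta\zeta+1-\theta$. Define $m>0$ by $m+\tau\gamma m^2=\min\{1,\min\zeta\}$, and take a smooth function $\chi\geq m/2$ with $\chi(s)=s$ for $s\geq m$. Let $\mc X$ consist of the pairs $(w,\xi)\in C^{1,1/2}(\T^3)$ with $w$ divergence-free and of zero mean. We define $\mc T(\theta,w,\xi)=(u,\eta)$ by solving, in this order,
\begin{gather*}
u+\tau\PP\big(w\cdot\nabla u-\div(\chi(\xi)\D u)\big)=\theta(v+\tau\PP f)\,,\\
\eta+\tau\gamma\eta^2+\tau(w-2\kappa\nabla\xi)\cdot\nabla\eta-\tau\kappa\chi(\xi)\Delta\eta=\zeta_\theta+\tfrac\tau2|\D u|^2\,.
\end{gather*}
The first problem has a unique solution by the Lax--Milgram lemma, and $u\in C^{2,1/2}$ by \eqref{eq:press}. For the second one, $m$ is a subsolution and any large constant is a supersolution. So it has a solution $\eta\geq m$ in $C^{2,1/2}$, which is the only positive one by the maximum principle. The $C^{2,1/2}$ bounds are uniform on bounded subsets of $\mc X$. Hence $\mc T$ is compact and, by uniqueness, continuous. For $\theta=0$ we get $u=0$ and $\eta$ equal to the positive root of $\eta+\tau\gamma\eta^2=1$, whatever $(w,\xi)$ is.

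Let $U$ be a fixed point of $\mc T(\theta,\cdot)$. Then $\chi(\eta)=\eta$, and by Schauder estimates $U$ is a state. It solves $U=V_\theta+\tau\mc B(U,\theta f)$. Proposition \ref{p:L} and \eqref{est:convex} give
\[
\mc L(U)+c\tau\mc D(U)\leq\mc L(V_\theta)+C\tau\|f\|_{H^1}\sqrt{\mc L(U)}\,.
\]
As $\eta\geq m$, this bounds $U$ in $H^2$, hence in $L^\infty\cap W^{1,6}$, uniformly in $\theta$. Solving the equations for $\Delta U$ with the help of \eqref{eq:press}, we find
\[
\|\Delta U\|_p\leq C_p\big(1+\|\nabla U\|_{2p}^2\big)\,,\qquad1<p<\infty\,,
\]
with $C_p$ independent of $\theta$ and of the fixed point. The case $p=3$ bounds $U$ in $W^{2,3}$, hence in every $W^{1,q}$ with $q<\infty$. The case $p=6$ then bounds it in $W^{2,6}\subset C^{1,1/2}$. This proves existence.

Finally, at a minimum point of $\eta$, equation \eqref{eq:step} gives $\eta(1+\tau\gamma\eta)\geq\min\zeta$, which implies the stated lower bound.
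\end{proof}

\subsection{Uniform bounds}

For $0<\tau<1$, let $U^0$ be the state obtained by mollifying $U_0$ at scale $\tau$ and adding $\tau$ to its last component. Let $f^j$ be the average of $f$ over $((j-1)\tau,j\tau)$, mollified in $x$ at scale $\tau$. Lemma \ref{l:step} provides states
\[
U^j=U^{j-1}+\tau\mc B(U^j,f^j)\,,\qquad j\geq1\,.
\]
We write $\mc L_j=\mc L(U^j)$, and similarly for the other functionals. By \eqref{est:convex}, together with \eqref{eq:L2}, Lemma \ref{l:K} and Proposition \ref{p:L},
\begin{align}
\|U^j\|_2&\leq\|U^{j-1}\|_2+\tau F\,,\label{d:0}\\
\mc K_j+c\tau\mc L_j&\leq\mc K_{j-1}+\tau F\,,\label{d:1}\\
\mc L_j+c\tau(\mc D_j+\mc G_j)&\leq\mc L_{j-1}+C\tau F\sqrt{\mc L_j}\,.\label{d:2}
\end{align}
The last inequality implies
\begin{equation}\label{d:3}
\sqrt{\mc L_j}\leq\sqrt{\mc L_{j-1}}+C\tau F\,.
\end{equation}
Let $0\leq i<n$ and $h=(n-i)\tau$. Summing \eqref{d:1}, we find an index $j\in(i,n]$ with $\mc L_j\leq C(\mc K_i/h+F)$. Applying \eqref{d:3} from $j$ to $n$, we obtain
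\begin{equation}\label{d:4}
\|U^n\|_{H^1}^2\leq C\Big(\frac{\|U^i\|_2}{h}+F+F^2h^2\Big)\,.
\end{equation}

Let $U_\tau$ and $f_\tau$ be equal to $U^j$ and $f^j$ on $((j-1)\tau,j\tau]$, and let $\widehat U_\tau$ be the piecewise affine interpolant of the $U^j$. Then
\begin{equation}\label{eq:approx}
\d_t\widehat U_\tau=\mc B(U_\tau,f_\tau)\,.
\end{equation}
Fix $I=[t_0,T]\subset(0,\infty)$. The following bounds are uniform for small $\tau$. By \eqref{d:0} and \eqref{d:1}, $U_\tau$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. By \eqref{d:4} with $i=0$, both $U_\tau$ and $\widehat U_\tau$ are bounded in $L^\infty(t_0/2,T;H^1)$. By \eqref{d:2}, $\int_I(\mc D+\mc G)(U_\tau)\,dt$ is bounded.

Furthermore, every state satisfies
\[
|\nabla(\eta\Sigma)|\leq C(\eta Z+RN)\leq C\big(\eta^{1/2}Z+\eta^{-3/8}R^{7/8}N\big)\,\eta^{3/8}R^{1/8}\,,
\]
and $\|\eta^{3/8}R^{1/8}\|_8\leq\|\eta\|_6^{3/8}\|R\|_2^{1/8}$. Therefore
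\begin{equation}\label{est:flux}
\eta_\tau\Sigma_\tau\quad\text{is bounded in }L^2(I;W^{1,3/2})\,.
\end{equation}

\subsection{Passage to the limit}

By \eqref{eq:approx}, $\d_t\widehat U_\tau$ is bounded in $L^\infty(t_0/2,T;H^{-3})$. In particular $U_\tau-\widehat U_\tau=O(\tau)$ in $H^{-3}$ on $I$. The Arzel\`a--Ascoli theorem and interpolation give a sequence $\tau\to0$ and a limit $U\in C((0,\infty);L^3)$ such that, for every $I$,
\[
U_\tau,\ \widehat U_\tau\to U\quad\text{in }L^3\text{, uniformly on }I\,,\qquad\Sigma_\tau\rightharpoonup\Sigma\quad\text{in }L^2(I\times\T^3)\,.
\]

\medbreak
\noindent\textit{Step 1: strong convergence of the gradients.}
By \eqref{est:flux}, $\eta_\tau\Sigma_\tau\rightharpoonup\eta\Sigma$ in $L^2(I;W^{1,3/2})$. Hence
\[
\int_I\!\int\eta_\tau|\Sigma_\tau|^2=-\int_I\!\int\Big(u_\tau\cdot\div(\eta_\tau S_\tau)+\eta_\tau\div(\eta_\tau\nabla\eta_\tau)\Big)\longrightarrow\int_I\!\int\eta|\Sigma|^2\,.
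\]
So $\sqrt{\eta_\tau}\,\Sigma_\tau$, which converges weakly to $\sqrt\eta\,\Sigma$ in $L^2(I\times\T^3)$, converges strongly.

To treat the region where $\eta_\tau$ is small, let $0<\delta<1$ and $\varphi(s)=\delta s/(\delta+s)$. This function is increasing, concave and bounded by $\delta$. For any state,
\[
\int\varphi'(\eta)\dot\eta=\int\Big(-\kappa\eta\varphi''(\eta)|\nabla\eta|^2+\varphi'(\eta)\big(\kappa|\nabla\eta|^2+\tfrac12|S|^2-\gamma\eta^2\big)\Big)
\geq c\int\frac{\delta^2N^2}{(\delta+\eta)^2}-C\delta^2\,.
\]
Applying \eqref{est:convex} to $-\int\varphi(\eta)$ and summing over the time steps, we get
\[
\int_0^T\!\!\int\Big|\frac{\delta}{\delta+\eta_\tau}\Sigma_\tau\Big|^2\leq C(1+T)\,\delta\,.
\]
Now decompose
\[
\Sigma_\tau=\frac{\sqrt{\eta_\tau}}{\delta+\eta_\tau}\,\sqrt{\eta_\tau}\,\Sigma_\tau+\frac{\delta}{\delta+\eta_\tau}\,\Sigma_\tau\,.
\]
For fixed $\delta$ the first term converges in $L^2(I\times\T^3)$, because its first factor is bounded and converges in measure. The second term is $O(\sqrt\delta)$ in that space, uniformly in $\tau$. Thus $\Sigma_\tau$ is a Cauchy sequence, and $\Sigma_\tau\to\Sigma$ in $L^2(I\times\T^3)$.

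\medbreak
\noindent\textit{Step 2: the equations.}
We can now pass to the limit in every term of \eqref{eq:approx}, written in the form \eqref{eq:S}. So $U$ solves \eqref{eq:S} in the sense of distributions. We have $\eta\Sigma\in L^2(I;W^{1,3/2})$, $u\cdot\nabla U\in L^\infty(I;L^{3/2})$ and $|\Sigma|^2\in L^\infty(I;L^1)$. This gives the regularity of $\d_tu$, $\nabla\pi$ and $\d_t\eta$ stated in (b).

Each term of the equation for $\eta$ remains integrable on $I\times\T^3$ after multiplication by $\eta$, since $\eta\in L^\infty(I;L^6)$ and $\eta|\Sigma|^2$ is integrable. The chain and product rules then give
\[
\d_t\eta^2+u\cdot\nabla\eta^2=\kappa\div(\eta\nabla\eta^2)+\eta|S|^2-2\gamma\eta^3\,,
\]
which is the equation for $k$. This proves (b). Integrating this equation, and testing the momentum equation with $u$, we obtain the identities in (c) between any two positive times.

\medbreak
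\noindent\textit{Step 3: the initial datum.}
The bounds up to $t=0$ show that $\d_t\widehat u_\tau$ is bounded in $L^2(0,T;H^{-3})$. Hence $u(t)\rightharpoonup u_0$ in $L^2$ as $t\to0$. For a smooth function $\psi\geq0$, dropping the non-negative source terms gives
\[
\int\psi\,\d_t\widehat\eta_\tau\geq\int\Big(\frac\kappa2\eta_\tau^2\Delta\psi+\eta_\tau u_\tau\cdot\nabla\psi-\gamma\eta_\tau^2\psi\Big)\,,
\]
and the right-hand side is bounded on $(0,T)$, uniformly in $\tau$. So every weak $L^2$ cluster point $\eta_*$ of $\eta(t)$, as $t\to0$, satisfies $\eta_*\geq\eta_0\geq0$. On the other hand, \eqref{d:0} yields $\|U(t)\|_2\leq\|U_0\|_2+Ft$. This forces $\eta_*=\eta_0$, and then $U(t)\to U_0$ strongly in $L^2$. Property (c) follows.

\medbreak
\noindent\textit{Step 4: the bound \eqref{est:univ}.}
The function $y(t)=\mc K(U(t))$ is continuous. Summing \eqref{d:1} and passing to the limit, we get
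\[
y(t)+c\int_s^ty^2\leq y(s)+F(t-s)\qquad\text{for }0<s<t\,.
\]
Comparison with the supersolution $(ct)^{-1}+\sqrt{F/c}$ gives $\|U(t)\|_2\leq C(t^{-1}+\sqrt F)$. The limit of \eqref{d:4} reads
\[
\|U(t)\|_{H^1}^2\leq C\Big(\frac{\|U(t-h)\|_2}{h}+F+F^2h^2\Big)\qquad\text{for }0<h<t\,.
\]
The choice $h=\min\{t/2,F^{-1/2}\}$ proves \eqref{est:univ}.

If $U_0\in H^1$, then \eqref{d:3} gives $\|U(t)\|_{H^1}\leq C(\|U_0\|_{H^1}+Ft)$. Using this for $t\leq F^{-1/2}$, and \eqref{est:univ} for larger $t$, completes the proof of (a). Finally, the lower bound in (d) comes from Lemma \ref{l:step}. Together with the bound on $\int_I\mc D(U_\tau)$, it gives $U\in L^2(I;H^2)$. Theorem \ref{t:main} is proved. \qed

\section{Smooth solutions and blow-up}\label{s:smooth}

The cancellation used in Lemma \ref{l:E} persists for higher derivatives and for differences of solutions. This gives a local theory for Prandtl's exponents when $k$ may vanish, and links it with Theorem \ref{t:main}.

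\begin{thm}\label{t:smooth}
In the setting of Theorem \ref{t:main}, assume that $f$ is smooth on $[0,\infty)\times\T^3$. Let $U$ be any solution with properties (a)--(d).
\begin{enumerate}
\item[(i)] If $U_0$ is smooth, then \eqref{eq:S} has a smooth solution with datum $U_0$ and $\eta\geq0$ on a maximal interval $[0,T^*)$, $T^*>0$. On that interval it coincides with $U$. In particular, its $H^1$ norm stays bounded as $t\to T^*$.
\item[(ii)] If $\eta_0\geq m>0$, then $U$ is smooth for all $t>0$ outside a relatively closed set of Hausdorff dimension at most $1/2$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{r:blow}
The time $T^*$ can be finite, by the curvature mechanism of \cite{FG}. Take $f=0$, $u_0=0$ and a smooth even $\eta_0=\eta_0(x_1)\geq0$, with $\eta_0(0)=0$ and $\eta_0''(0)>0$. While the solution is smooth, it keeps these symmetries, $u=0$ and $\eta(t,0)=0$. The curvature $\lambda(t)=\d_1^2\eta(t,0)$ then solves $\lambda'=5\kappa\lambda^2$. Hence $T^*\leq(5\kappa\eta_0''(0))^{-1}$.
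\end{rmk}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
\textit{Step 1: local existence.}
Let $n\geq4$. We claim that smooth solutions with $\eta\geq0$ satisfy
\begin{equation}\label{est:Hn}
\frac d{dt}\|U\|_{H^n}^2\leq C_n\big(1+\|U\|_{W^{2,\infty}}\big)\|U\|_{H^n}^2+\|f\|_{H^n}^2\,,
\end{equation}
where we use the norm $\|U\|_{H^n}^2=\|U\|_2^2+\|\nabla^nU\|_2^2$. Apply a derivative $\d^\alpha$ of order $n$ to \eqref{eq:S} and test with $\d^\alpha U$. The convective terms and $\gamma\eta^2$ are handled by the usual commutator and product estimates. The other nonlinear terms give
\[
-\int\d^\alpha(\eta S):\d^\alpha S-\kappa\int\d^\alpha(\eta\nabla\eta)\cdot\d^\alpha\nabla\eta+\int\d^\alpha\eta\;\d^\alpha\big(\tfrac12|S|^2+\kappa|\nabla\eta|^2\big)\,.
\]
By the Leibniz rule, this is a sum of integrals of products of three derivatives of $U$, of total order $2n+2$. If the three orders are at most $n$, they are at least $2$, and the Gagliardo--Nirenberg inequalities give the bound $C_n\|\nabla^2U\|_\infty\|\nabla^nU\|_2^2$. We sort the remaining terms by their orders.
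\begin{itemize}
\item Orders $(0,n+1,n+1)$: these terms are non-positive.
\item Orders $(l,n+1-l,n+1)$ with $2\leq l\leq n-1$: one integration by parts leads to the case already treated.
\item Orders $(1,n,n+1)$: the two terms $\mp\int\d^\alpha\eta\,S:\d^\alpha S$ cancel. Every other one is a multiple of $\int\d_i\eta\,\d_i|g|^2$, with $g$ a linear combination of derivatives of $U$ of order $n$. We integrate it by parts.
\end{itemize}
Together with \eqref{eq:L2}, this proves \eqref{est:Hn}.

Suppose first that $\eta_0>0$. The Fourier--Galerkin approximations of \eqref{eq:S} satisfy \eqref{est:Hn} as long as their last component is non-negative. Since $H^4\subset W^{2,\infty}$, and since an $H^4$ bound controls the time derivative in $H^2\subset L^\infty$, this holds for a time depending only on $\min\eta_0$, $\|U_0\|_{H^4}$ and $f$. In the limit we obtain a smooth solution. It satisfies the lower bound in (d) by the maximum principle. We can therefore iterate the construction up to a time which, by \eqref{est:Hn}, depends only on $\|U_0\|_{H^4}$ and $f$.

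For general $\eta_0\geq0$ we apply this to $\eta_0+\delta$ and let $\delta\to0$, all Sobolev norms being bounded by \eqref{est:Hn}. A smooth solution thus exists, and it can be continued as long as its $H^4$ norm remains bounded.

\medbreak
\noindent\textit{Step 2: uniqueness.}
Let $\widetilde U$ be a smooth solution with $\widetilde\eta\geq0$, and set $W=(v,z)=U-\widetilde U$. Properties (a) and (b) allow us to test the difference of the equations with $W$ at positive times. The viscous and production terms combine exactly:
\[
-(\eta S-\widetilde\eta\widetilde S):\D v+\tfrac12z\big(|S|^2-|\widetilde S|^2\big)=-\tfrac12(\eta+\widetilde\eta)|\D v|^2\,.
\]
For the diffusion of $\eta$, we have
\[
-(\eta\nabla\eta-\widetilde\eta\nabla\widetilde\eta)\cdot\nabla z+z\big(|\nabla\eta|^2-|\nabla\widetilde\eta|^2\big)=-\widetilde\eta|\nabla z|^2+\tfrac12\nabla\widetilde\eta\cdot\nabla z^2\,.
\]
The term containing $\gamma$ is non-positive, and convection contributes $-\int(v\cdot\nabla\widetilde U)\cdot W$. Hence
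\begin{equation}\label{est:stab}
\frac d{dt}\|W\|_2^2+\int\widetilde\eta\big(|\D v|^2+2\kappa|\nabla z|^2\big)\leq C\int\big(|\nabla\widetilde U|+|\Delta\widetilde\eta|\big)|W|^2\,.
\end{equation}
Since $W$ is continuous in $L^2$ up to the initial time, Gr\"onwall's lemma proves (i).

\medbreak
\noindent\textit{Step 3: positive data.}
We work on a bounded time interval, on which $\eta$ has a positive lower bound by (d). Constants may now depend on that bound. For smooth solutions we can keep the dissipation in the $H^n$ estimate, for any $n\geq2$. After one integration by parts where needed, all the other nonlinear terms are bounded by
\[
C_n\|U\|_{W^{1,6}}\|U\|_{W^{n,3}}\|U\|_{H^{n+1}}\leq C_n\|U\|_{H^2}\|U\|_{H^n}^{1/2}\|U\|_{H^{n+1}}^{3/2}\,.
\]
This gives
\begin{equation}\label{est:parab}
\frac d{dt}\|U\|_{H^n}^2+c_n\|U\|_{H^{n+1}}^2\leq C_n\big(1+\|U\|_{H^2}\big)^4\|U\|_{H^n}^2+\|f\|_{H^n}^2\,.
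\end{equation}

By (d), $U(s)\in H^2$ for almost every $s$. For such $s$, mollify $U(s)$ and apply Step 1 and \eqref{est:parab}. In the limit we get a solution $\widetilde U$ with $\widetilde U(s)=U(s)$, defined for a time $c(1+\|U(s)\|_{H^2})^{-4}$. It is bounded in $H^2$, continuous in $L^2$ and, by induction on $n$ in \eqref{est:parab}, smooth for $t>s$. The right-hand side of \eqref{est:stab} is at most $C\|\widetilde U\|_{H^2}\|W\|_2^{1/2}\|W\|_{H^1}^{3/2}$. As $\widetilde\eta$ is bounded below, Young's inequality and Gr\"onwall's lemma give $U=\widetilde U$.

Call $t>0$ singular if $U$ is not smooth on any neighbourhood of $t$. Singular times form a relatively closed set. If $t$ is singular, the previous paragraph shows that $(1+\|U(s)\|_{H^2})^4\geq c/(t-s)$ for almost every $s<t$. Therefore
\[
\int_{t-r}^t\big(1+\|U(s)\|_{H^2}\big)^2ds\geq c\sqrt r\qquad\text{for }0<r<t\,.
\]
The integrand is locally integrable on $(0,\infty)$ by (d). By Vitali's covering lemma, the set of singular times has locally finite $\frac12$-dimensional Hausdorff measure. This proves (ii).
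\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BKM} M. Bul\'i\v cek, P. Kaplick\'y, J. M\'alek: \textit{An $L^2$-maximal regularity result for the evolutionary Stokes--Fourier system}. Appl. Anal. \textbf{90} (2011), 31--45.

\bibitem{BLM} M. Bul\'i\v cek, R. Lewandowski, J. M\'alek: \textit{On evolutionary Navier--Stokes--Fourier type systems in three spatial dimensions}. Comment. Math. Univ. Carolin. \textbf{52} (2011), 89--114.

\bibitem{BM} M. Bul\'i\v cek, J. M\'alek: \textit{Large data analysis for Kolmogorov's two-equation model of turbulence}. arXiv:1611.01184.

\bibitem{CL} T. Chac\'on Rebollo, R. Lewandowski: \textit{Mathematical and Numerical Foundations of Turbulence Models and Applications}. Birkh\"auser, 2014.

\bibitem{CFS} O. Cuvillier, F. Fanelli, E. Salguero: \textit{Well-posedness of the Kolmogorov two-equation model of turbulence in optimal Sobolev spaces}. arXiv:2306.16014.

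\bibitem{FG} F. Fanelli, R. Granero-Belinch\'on: \textit{Finite time blow-up for some parabolic systems arising in turbulence theory}. Z. Angew. Math. Phys. \textbf{73} (2022).

\bibitem{FG1} F. Fanelli, R. Granero-Belinch\'on: \textit{Well-posedness and singularity formation for the Kolmogorov two-equation model of turbulence in 1-D}. arXiv:2112.13454.

\bibitem{GT} D. Gilbarg, N. S. Trudinger: \textit{Elliptic Partial Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{JM} A. J\"ungel, D. Matthes: \textit{An algorithmic construction of entropies in higher-order nonlinear PDEs}. Nonlinearity \textbf{19} (2006), 633--659.

\bibitem{KK} P. Kosewski, A. Kubica: \textit{Global in time solution to Kolmogorov's two-equation model of turbulence with small initial data}. arXiv:1911.07720.

\bibitem{LL} J. Lederer, R. Lewandowski: \textit{A RANS 3D model with unbounded eddy viscosities}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 413--441.

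\bibitem{Mie} A. Mielke: \textit{On two coupled degenerate parabolic equations motivated by thermodynamics}. arXiv:2112.08049.

\bibitem{MN} A. Mielke, J. Naumann: \textit{On the existence of global-in-time weak solutions and scaling laws for Kolmogorov's two-equation model of turbulence}. arXiv:1801.02039.

\bibitem{MS} P. B. Mucha, A. \'Swierczewska-Gwiazda: \textit{Stability of high-temperature viscous flows. A case of pudding model}. arXiv:1601.08047.

\bibitem{Nau} J. Naumann: \textit{On the existence of weak solutions to a model problem for the unsteady turbulent pipe-flow}. C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 451--456.

\bibitem{Pra} L. Prandtl: \textit{\"Uber ein neues Formelsystem f\"ur die ausgebildete Turbulenz}. Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. (1945), 6--19.

\end{thebibliography}
}

\end{document}
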